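\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{question}{Question}

\newcommand{\BC}{\mathbb{C}}
\newcommand{\BF}{\mathbb{F}}
\newcommand{\BP}{\mathbb{P}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CS}{\mathcal{S}}
\newcommand{\CX}{\mathcal{X}}
\newcommand{\CY}{\mathcal{Y}}
\newcommand{\CZ}{\mathcal{Z}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\PSL}{PSL}
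\DeclareMathOperator{\SL}{SL}
\setlist[enumerate]{label={(\roman*)}}

\begin{document}
\baselineskip=16pt
\parskip=5pt

\title[Non-liftable $K$-trivial 3-folds]{Non-liftable $K$-trivial 3-folds in large characteristic via supersingular symmetries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct smooth projective 3-folds with trivial canonical bundle which do not lift to characteristic zero, in every characteristic $p\not\equiv\pm1,\pm49\pmod{120}$. Thus, in a fixed dimension, non-liftability of $K$-trivial varieties is not confined to finitely many primes. The examples are \'etale quotients of abelian 3-folds, and we prove that the set of primes is optimal for this class.

The 3-folds have unobstructed formal deformations, but no lift is algebraic. The cause is a finite symmetry of a supersingular surface. In higher dimension we also obtain examples with finite fundamental group.
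\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\table\-ofcontents

\section{Introduction}

\subsection{Overview}
Let $k$ be an algebraically closed field of characteristic $p>0$. A smooth projective variety $X$ over $k$ is \emph{$K$-trivial} if $\omega_X\cong\CO_X$. Abelian varieties and K3 surfaces lift to characteristic zero for every $p$~\cite{De81,NO80}. In dimension three there are non-liftable $K$-trivial varieties for $p=2,3,5$~\cite{BCCO26,Hi99,Sc04}, and it is natural to hope that the phenomenon disappears once $p$ is large compared with the dimension. We show that it does not.

\begin{theorem}\label{thm: main}
Assume that $p\not\equiv\pm1,\pm49\pmod{120}$. There is a $K$-trivial 3-fold $X$ over $k$ such that no smooth proper variety birational to $X$ lifts to characteristic zero.
\end{theorem}

The condition says that $p$ is inert in at least one of $\BQ(\sqrt2)$, $\BQ(\sqrt3)$, $\BQ(\sqrt5)$. It holds for all $p<71$ and for a set of primes of density $7/8$. The 3-folds have the form
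\begin{equation}\label{eq: X}
X=(A\times E)/(\BZ/m)\,,\qquad m\in\{5,8,12\}\,,
\end{equation}
where the group acts on a supersingular abelian surface $A$ preserving the $2$-form, and on an elliptic curve $E$ by translations.

Call a variety \emph{flat} if it has a finite \'etale cover by an abelian variety. A flat variety can be written as $Y/G$, where $Y$ is an abelian variety and $G$ is a finite group which acts freely and contains no non-trivial translation. We solve the lifting problem for flat $K$-trivial 3-folds in characteristic $p\geq7$.

\begin{theorem}\label{thm: classification}
Let $p\geq7$ and let $X=Y/G$ be a flat $K$-trivial 3-fold.
\begin{enumerate}
\item If $G$ is cyclic of order $5$, $8$, $10$, or $12$, then $X$ does not lift to characteristic zero. This case does not occur if $p\equiv\pm1,\pm49\pmod{120}$.
\item In all other cases, $X$ has a smooth projective lift over a finite extension of the Witt ring $W=W(k)$.
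\end{enumerate}
\end{theorem}

Hence the primes of Theorem~\ref{thm: main} are exactly those for which a non-liftable flat $K$-trivial 3-fold exists.

\subsection{Formal lifts}
Brantner and Taelman~\cite[Theorem A]{BT24} prove that a $K$-trivial variety has unobstructed formal deformations in mixed characteristic if its Hodge--de Rham spectral sequence degenerates and its crystalline cohomology is torsion-free. Our examples show that these hypotheses do not guarantee an algebraic lift, however large $p$ is.

\begin{theorem}\label{thm: formal}
The 3-folds~\eqref{eq: X} have the following properties.
\begin{enumerate}
\item The Hodge--de Rham spectral sequence degenerates at $E_1$, the crystalline cohomology is torsion-free, and
\[ h^j(X,\Omega^i_X)=1\,,\qquad 0\leq i,j\leq3\,.\]
\item The miniversal deformation ring of $X$ is $W[[t]]$.
\item For every line bundle $L$ on $X$, the degree $L^3$ is divisible by $p$.
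\end{enumerate}
\end{theorem}

Part~(i) makes the obstruction visible. The variety $X$ has $h^{1,1}=1$ and maps onto an elliptic curve, which is impossible for a complex projective 3-fold. Part~(iii) shows that the examples for infinitely many $p$ cannot belong to one bounded family over $\BZ$.

\subsection{Higher dimension}
The numbers $5,8,12$ are the discriminants of the first three real quadratic fields. Every such field gives examples. We write $\varphi$ for Euler's function.

\begin{theorem}\label{thm: higher}
Let $m$ be the discriminant of a real quadratic field in which $p$ is inert, and let $n\geq\varphi(m)/2+1$. There is a flat $K$-trivial $n$-fold $X$ over $k$ such that no smooth proper variety birational to $X$ lifts to characteristic zero.
\end{theorem}

The density of the set of primes covered in dimension $n$ tends to $1$ as $n\to\infty$. Neither the Albanese map nor the infinite fundamental group is essential.

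\begin{theorem}\label{thm: regular}\hfill
\begin{enumerate}
\item For $p\equiv\pm2\pmod5$ there is a non-liftable $K$-trivial 5-fold with $H^1(X,\CO_X)=0$.
\item There is an integer $n$ such that, for every $p\geq11$ inert in $\BQ(\sqrt{21})$, there is a non-liftable $K$-trivial $n$-fold with fundamental group $\PSL_3(\BF_4)$.
\end{enumerate}
\end{theorem}

\subsection{Outline}
In Section~\ref{sec: automorphisms} we use Dieudonn\'e theory to produce the automorphisms, and we list all possibilities on abelian surfaces. Section~\ref{sec: quotients} contains the obstruction to lifting and the proofs of Theorems~\ref{thm: main} and~\ref{thm: higher}. Equivariant deformations are studied in Section~\ref{sec: deformations}. There we prove Theorem~\ref{thm: formal}, as well as a lifting result for abelian surfaces which allows polarizations of any degree. The latter is the main input for the classification in Section~\ref{sec: flat}. Theorem~\ref{thm: regular} is proved in Section~\ref{sec: regular}.

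\subsection{Related work}
The problem addressed here is the following.

\begin{question}
Given $n$, does every $K$-trivial $n$-fold in sufficiently large characteristic lift to characteristic zero?
\end{question}

To our knowledge, all earlier non-liftable examples of a given dimension live in finitely many characteristics. Projective 3-folds were found by Hirokado~\cite{Hi99}, Schr\"oer~\cite{Sc04}, and Schoen~\cite{Sch09} for $p\leq3$, and recently by Burek, Chmiel, Cynk, and Oczko~\cite{BCCO26} for $p=5$. Non-projective algebraic spaces are known for a longer finite list of primes~\cite{CS09,CvS09}. Achinger and Zdanowicz~\cite{AZ17} obtain varieties which do not lift modulo $p^2$ for all $p\geq5$, in dimension $2p$. Positive results under ordinarity or splitting hypotheses are proved in~\cite{BT24,Ta26}.

Theorem~\ref{thm: higher} answers the question negatively for every $n\geq3$. Our varieties are Calabi--Yau in the sense of~\cite{BT24}, but they have $H^2(X,\CO_X)\neq0$. We do not settle the narrower question for \emph{strict} Calabi--Yau varieties, where $H^i(X,\CO_X)=0$ for $0<i<n$. In that case every formal lift is algebraic, so a different obstruction would be needed.

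Several ingredients are borrowed. Encoding a non-liftable group action in a free quotient is Serre's method~\cite{Se61}. Automorphisms of order $5,8,12$ which preserve the $2$-form of a supersingular abelian surface appear in work of Katsura~\cite{Ka87} and Rybakov~\cite{Ry24}. The obstruction to lifting complex multiplication which comes from the action on the Lie algebra, and the modification of this action by isogenies, are due to Chai, Conrad, and Oort~\cite{CCO14}. Petrov~\cite{Pe21} uses related actions to violate Hodge symmetry for rigid-analytic varieties. The proof of Proposition~\ref{prop: lift surface} is modelled on Deligne's argument for K3 surfaces~\cite{De81}. The K3 symmetries of Section~\ref{sec: regular} are of the kind studied in~\cite{DK09,OS24}, and we construct them by Kond\=o's lattice method~\cite{Ko06}.

\subsection{Conventions}
A smooth proper variety $X$ over $k$ \emph{lifts to characteristic zero} if there is a smooth proper scheme over a complete discrete valuation ring $R$ of characteristic zero, with algebraically closed residue field $k'\supset k$, whose special fiber is $X\otimes k'$. Any ramification is allowed. A \emph{finite extension of $W$} is a discrete valuation ring which is finite and flat over $W$. If $p$ is not nilpotent in a complete Noetherian local $W$-algebra with residue field $k$, then this algebra has a local $W$-homomorphism to a finite extension of $W$.

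Roots of unity of order prime to $p$ are identified with their lifts to $W$ or $R$. Betti numbers are $\ell$-adic, with $\ell\neq p$. We write $\Phi_m$ for the $m$-th cyclotomic polynomial.

\section{Automorphisms of abelian varieties}\label{sec: automorphisms}

Throughout this section, automorphisms fix the origin.

\subsection{Dieudonn\'e modules}
Let $A$ be an abelian variety and let $M=H^1_{\mathrm{cris}}(A/W)$ be its contravariant Dieudonn\'e module, with operators $F$ and $V$. We recall from~\cite{Od69} that $M/pM=H^1_{\mathrm{dR}}(A)$ is the Dieudonn\'e module of $A[p]$, and that
\[ H^0(A,\Omega^1_A)=VM/pM\,,\qquad H^1(A,\CO_A)=M/VM\,.\]

Let $g$ be an automorphism of order $m$ prime to $p$ and let $\zeta$ be a primitive $m$-th root of unity. Then $M=\bigoplus_{a\in\BZ/m}M_a$, where $g$ acts on $M_a$ by $\zeta^a$. Since $F$ is semilinear, $FM_a\subset M_{pa}$. The characteristic polynomial of $g$ on $M$ has integer coefficients.

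Suppose that $\Phi_m(g)=0$ and $2\dim A=\varphi(m)$. The characteristic polynomial is then $\Phi_m$, so $M_a$ has rank one for each unit $a$ and vanishes otherwise. Define $c_a\in\{0,1\}$ by
\begin{equation}\label{eq: type}
FM_a=p^{c_a}M_{pa}\,.
\end{equation}
Then $VM_{pa}=p^{1-c_a}M_a$. Hence $\zeta^a$ occurs with multiplicity $c_a$ in $H^0(A,\Omega^1_A)$ and with multiplicity $1-c_a$ in $H^1(A,\CO_A)$.

\subsection{Existence}
Let $m$ be the discriminant of a real quadratic field and let
\[\varepsilon\colon(\BZ/m)^\times\to\{\pm1\}\]
be its character. It is non-trivial and satisfies $\varepsilon(-1)=1$. The prime $p$ is inert exactly when $p\nmid m$ and $\varepsilon(p)=-1$.

\begin{proposition}\label{prop: existence}
If $p$ is inert, there is an abelian variety $A$ of dimension $\varphi(m)/2$ with an automorphism $g$ of order $m$ such that
\begin{enumerate}
\item the eigenvalues of $g$ on $H^0(A,\Omega^1_A)$ are the $\zeta^a$ with $\varepsilon(a)=1$,
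\item the eigenvalues of $g$ on $H^1(A,\CO_A)$ are the $\zeta^a$ with $\varepsilon(a)=-1$,
\item $g$ acts trivially on $H^0(A,\omega_A)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Set $d=\varphi(m)/2$. Let $E_0$ be a supersingular elliptic curve, so that $D=\End(E_0)\otimes\BQ$ is the quaternion algebra ramified at $p$ and $\infty$. The order $f$ of $p$ modulo $m$ is even, because $\varepsilon(p)=-1$. The $m$-th cyclotomic field therefore has even local degrees at $p$ and at $\infty$, so it splits $D$. As it has degree $2d$, it embeds in $\mathrm{Mat}_d(D)$. This gives $\gamma\in\End(E_0^d)\otimes\BQ$ with $\Phi_m(\gamma)=0$.

Choose $r\geq1$ such that all $r\gamma^i$ are endomorphisms, and let $A_0$ be the image of
\[ (r\gamma^i)_{i\in\BZ/m}\colon E_0^d\to(E_0^d)^m\,.\]
Then $A_0$ is isogenous to $E_0^d$, and the cyclic shift induces an automorphism $g$ of $A_0$ with $\Phi_m(g)=0$.

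Let $M$ and $c_a$ be attached to $A_0$ as in~\eqref{eq: type}. All slopes of $M$ equal $1/2$, so the $c_a$ sum to $f/2$ along each orbit of multiplication by $p$. Set
\[ c'_a=\frac{1+\varepsilon(a)}2\,.\]
These numbers alternate along each orbit, so they have the same sums. We can thus find integers $n_a\geq0$ with $c'_a=c_a+n_a-n_{pa}$. The lattice $M'=\bigoplus_a p^{n_a}M_a$ satisfies
\[ FM'_a=p^{c'_a}M'_{pa}\,,\]
so it is stable under $F$, $V$, and $g$. By Dieudonn\'e theory it belongs to a quotient $A$ of $A_0$ by a finite $g$-stable subgroup scheme. This proves (i) and (ii). Since $\varepsilon(-1)=1$, the eigenvalues in (i) come in inverse pairs, which proves (iii).
\end{proof}

\subsection{Surfaces}
\begin{proposition}\label{prop: surface}
Let $B$ be an abelian surface and let $g$ be an automorphism of order $m\geq2$, prime to $p$, which acts trivially on $H^0(B,\omega_B)$. Then $g$ has eigenvalues $\zeta,\zeta^{-1}$ on $H^0(B,\Omega^1_B)$, for some primitive $m$-th root of unity $\zeta$, and one of the following holds:
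\begin{enumerate}
\item $m=2$ and $g=-1$,
\item $m\in\{3,4,6\}$ and the eigenvalues on $H^1(B,\CO_B)$ are $\zeta,\zeta^{-1}$,
\item $m\in\{5,8,10,12\}$, the eigenvalues on $H^1(B,\CO_B)$ are the other two primitive $m$-th roots of unity, and $p\not\equiv\pm1\pmod m$.
\end{enumerate}
\end{proposition}

\begin{proof}
The fixed scheme of an automorphism of order prime to $p$ is smooth. Thus $\langle g\rangle$ acts faithfully on $\Lie B$, and it has determinant one. This gives the first claim. For each proper divisor $j$ of $m$, the endomorphism $\Phi_j(g)$ is invertible on $\Lie B$, hence an isogeny. From $g^m=1$ we get $\Phi_m(g)=0$. So the characteristic polynomial of $g$ on $M$, which has degree four, is a power of $\Phi_m$. Everything follows except for the congruence in (iii).

In that case $c_1=c_{-1}=1$. A $g$-invariant polarization gives a non-degenerate $g$-invariant pairing on $M[1/p]$ with
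\[\langle Fx,Fy\rangle=p\,\sigma\big(\langle x,y\rangle\big)\,,\]
where $\sigma$ is the Frobenius of $W$. It pairs $M_a$ with $M_{-a}$, so it is non-zero on $N=M_1\oplus M_{-1}$. If $p\equiv\pm1\pmod m$, then $FN=pN$ by~\eqref{eq: type}. The fractional ideal $I=\langle N,N\rangle\neq0$ would then satisfy $p^2I=pI$, which is absurd.
\end{proof}

\section{Free quotients}\label{sec: quotients}

\subsection{Obstruction}
\begin{proposition}\label{prop: obstruction}
Let $Y\to X$ be an \'etale Galois cover of smooth proper varieties, whose group is generated by an element $g$ of order $m$ prime to $p$. Assume that $b_1(Y)=2\,h^1(Y,\CO_Y)$, and let $e_a$ be the multiplicity of the eigenvalue $\zeta^a$ of $g$ on $H^1(Y,\CO_Y)$. If $X$ lifts to characteristic zero, then
\[ e_a+e_{-a}\]
is independent of $a\in(\BZ/m)^\times$.
\end{proposition}

\begin{proof}
After extending $k$, let $\CX$ be a lift over a ring $R$ with residue field $k$ and uniformizer $\varpi$. Finite \'etale covers of $X$ extend uniquely to $\CX$, so $Y$ lifts to a smooth proper $\CY$ with an action of $g$.

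Consider the finite $R$-module $H=H^1(\CY,\CO_\CY)$. By Hodge theory on the generic fiber and by smooth proper base change, its rank is
\[ b_1(Y)/2=h^1(Y,\CO_Y)\,.\]
On the other hand, $H/\varpi H$ injects into $H^1(Y,\CO_Y)$. It follows that $H$ is free and that the injection is an isomorphism. Since $m$ is invertible in $R$, the module $H$ is the sum of its eigenspaces, which have ranks $e_a$.

Descend the generic fiber, together with $g$ and $\zeta$, to a finitely generated field and embed this field in $\BC$. We obtain a smooth proper complex variety $Y_\BC$ with
\[ H^1(Y_\BC,\BQ)\otimes\BC\cong H^1(Y_\BC,\CO)\oplus\overline{H^1(Y_\BC,\CO)}\,.\]
On the right, $\zeta^a$ has multiplicity $e_a+e_{-a}$. On the left, $g$ acts by a rational matrix, so all primitive $m$-th roots of unity have the same multiplicity.
\end{proof}

\subsection{Construction (proof of Theorems~\ref{thm: main} and~\ref{thm: higher})}\label{subsec: construction}
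Let $(A,g)$ be as in Proposition~\ref{prop: existence}. Let $E$ be any abelian variety of dimension $n-\varphi(m)/2\geq1$ and let $P\in E(k)$ be a point of order $m$. The automorphism
\[ (x,y)\longmapsto(gx,\,y+P)\]
generates a group $G\cong\BZ/m$ acting freely on $Y=A\times E$. The quotient $X=Y/G$ is smooth and projective. By Proposition~\ref{prop: existence}~(iii), a nowhere vanishing top form on $Y$ is invariant. It descends to $X$, so $X$ is $K$-trivial.

Translations act trivially on $H^1(E,\CO_E)$. For a unit $a$, Proposition~\ref{prop: existence}~(ii) therefore gives
\[ e_a+e_{-a}=1-\varepsilon(a)\,,\]
which is not constant. By Proposition~\ref{prop: obstruction}, $X$ does not lift.

Now let $X'$ be smooth, proper, and birational to $X$. The \'etale fundamental group is a birational invariant of smooth proper varieties. So there is an \'etale $G$-cover $Y'\to X'$ with an equivariant birational map $f\colon Y'\dashrightarrow Y$, and $b_1(Y')=b_1(Y)$. As $Y$ is an abelian variety, $f$ is a morphism. A proper birational morphism of smooth varieties satisfies $Rf_*\CO_{Y'}=\CO_Y$~\cite{CR11}, thus
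\[ H^1(Y',\CO_{Y'})\cong H^1(Y,\CO_Y)\]
equivariantly. Proposition~\ref{prop: obstruction} applies to $X'$ as well. This proves Theorem~\ref{thm: higher}.

For $m=5,8,12$ we may take $n=3$. The primes $2$ and $3$ are inert for $m=5$, and the prime $5$ is inert for $m=8$. A prime $p\geq7$ is inert for none of the three discriminants exactly when $p\equiv\pm1$ modulo each of $5$, $8$, and $12$. This is equivalent to $p\equiv\pm1,\pm49\pmod{120}$, and Theorem~\ref{thm: main} follows.\qed

\section{Deformations}\label{sec: deformations}

\subsection{Equivariant lifts}
We need three facts about an abelian variety $Y$ of dimension $d$.
\begin{enumerate}[label=(\alph*)]
\item Its deformations are pro-represented by a power series ring over $W$ in $d^2$ variables, with tangent space $H^1(Y,T_Y)$~\cite{Oo71}.
\item The locus over which a given polarization extends is closed, and is defined by $d(d-1)/2$ equations~\cite{Oo71}.
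\item Every polarized abelian variety lifts to characteristic zero~\cite{NO80}, hence to a finite extension of $W$.
\end{enumerate}
By Grothendieck's existence theorem, a polarized formal abelian scheme comes from a projective abelian scheme, and so do its automorphisms.

\begin{lemma}\label{lem: linear}
Let $G$ be a group of order prime to $p$ acting on $Y$ and fixing the origin. The deformations of $(Y,G)$ are pro-represented by a power series ring over $W$, with tangent space $H^1(Y,T_Y)^G$.
\end{lemma}

\begin{proof}
The group acts on the deformation space (a). Lifts of automorphisms are unique when they exist, so the equivariant deformations form the fixed locus. Since $|G|$ is invertible in $W$, the fixed locus is formally smooth over $W$ with the stated tangent space.
\end{proof}

An arbitrary action of $G$ on the variety $Y$ has the form
\[ g\cdot y=g_0(y)+\tau_g\,,\]
where the \emph{linear parts} $g_0$ fix the origin and $\tau\colon G\to Y(k)$ is a cocycle.

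\begin{lemma}\label{lem: affine}
Let $G$ have order prime to $p$ and act freely on $Y$. Let $\CY$ be a formal abelian scheme, over a complete Noetherian local ring with residue field $k$, which lifts $Y$ together with the linear parts. Then the action lifts to a free action on $\CY$, and $\CY/G$ is a formal lift of $Y/G$. If $\CY$ is projective, so is this lift.
\end{lemma}

\begin{proof}
Put $N=|G|$. The group $H^1(G,Y(k))$ is killed by $N$, and $Y(k)$ is divisible. So, after conjugating the action by a translation, $\tau$ takes values in $Y[N]$. Since $\CY[N]$ is \'etale, the $\tau_g$ lift uniquely to $N$-torsion sections, and the lifts form a cocycle. The resulting action is free because it is free on the special fiber. A finite quotient of a projective scheme is projective.
\end{proof}

\subsection{Invariants (proof of Theorem~\ref{thm: formal})}
We keep the notation of Section~\ref{subsec: construction}, with $\dim A=2$ and $\dim E=1$. The Hodge--de Rham spectral sequence and the crystalline cohomology of $X$ are the invariant direct summands of those of $Y$. This gives degeneration and torsion-freeness.

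The eigenvalues of $g$ are $\zeta^{\pm1}$ on $H^0(A,\Omega^1_A)$ and $\zeta^{\pm b}$ on $H^1(A,\CO_A)$, for a unit $b\neq\pm1$. Hence $H^j(A,\Omega^i_A)^G$ is one-dimensional if $i,j\in\{0,2\}$ and vanishes otherwise. By the K\"unneth formula,
\[\sum_{i,j}h^j(X,\Omega^i_X)\,x^iy^j=(1+x^2)(1+y^2)(1+x)(1+y)\,.\]
This proves (i).

In the same way, $H^1(X,T_X)=H^1(Y,T_Y)^G$ is the line $H^1(E,T_E)$. By Lemma~\ref{lem: linear}, the pair $(A,g)$ has a formal lift $\CA$ over $W$. Let $\CE$ be the universal deformation of $E$ over $W[[t]]$. Lemma~\ref{lem: affine} gives a deformation $(\CA\times\CE)/G$ of $X$ with bijective Kodaira--Spencer map. The miniversal ring of $X$ is thus a quotient of a power series ring in one variable over $W$, and it surjects onto $W[[t]]$. This proves (ii).

Finally, let $q\colon Y\to X$ be the quotient map. The Hodge class of $q^*L$ lies in $H^1(Y,\Omega^1_Y)^G$, which is pulled back from the curve $E$. Its square is zero, so $(q^*L)^3=m\,L^3$ vanishes in $k$. This proves (iii).\qed

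\subsection{Polarizations}
In cases (i) and (ii) of Proposition~\ref{prop: surface}, there is enough room to lift a polarization.

\begin{proposition}\label{prop: lift surface}
Let $(B,g)$ be as in Proposition~\ref{prop: surface}, with $m\in\{2,3,4,6\}$. Then $(B,g)$ lifts to a projective abelian scheme with automorphism over a finite extension of $W$.
\end{proposition}

\begin{proof}
For $m=2$ we have $g=-1$, and (c) applies. Let $m>2$. By Proposition~\ref{prop: surface}~(ii),
\begin{equation}\label{eq: tangent}
H^1(B,T_B)^{g}=\bigoplus_{a=\pm1}\Hom\big(H^0(B,\Omega^1_B)_a\,,\,H^1(B,\CO_B)_a\big)
\end{equation}
is a sum of two lines. The equivariant deformation ring is therefore $S=W[[t_1,t_2]]$. Choose a polarization $\lambda$ with $g^\vee\lambda g=\lambda$. By (b), the locus where $\lambda$ extends is defined by a single non-unit $f\in S$. It suffices to prove that $p$ is not nilpotent in $S/(f)$.

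Assume the contrary. Since $S$ is factorial, $f$ is a unit times a positive power of $p$. So $\lambda$ extends over all of $k[[t_1,t_2]]$, and the universal family over this ring is algebraic. Let $\CB$ be its generic fiber, defined over the fraction field $K$. Write $\lambda=p^r\mu$, where $\mu\colon\CB\to\CB^\vee$ is not divisible by $p$. Then $\mu$ is non-zero on $\CB[p]$. Dieudonn\'e theory over $\overline K$ shows that
\[\mu^*\colon H^1_{\mathrm{dR}}(\CB^\vee/K)\to H^1_{\mathrm{dR}}(\CB/K)\]
is non-zero. We will show that $\mu^*=0$.

The target is a sum of eigenspaces $H_1\oplus H_{-1}$. Each has dimension two, is stable under the Gauss--Manin connection $\nabla$, and contains a Hodge line $\Fil H_a$. The source is the dual $H_1^\vee\oplus H_{-1}^\vee$, with the dual connection, and $\Fil H_a^\vee$ is the annihilator of $\Fil H_a$. The map $\mu^*$ is horizontal and preserves $\Fil$. From $g^\vee\mu g=\mu$ we get
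\[\mu^*(H_a^\vee)\subset H_{-a}\,.\]

For $\partial\in K\partial_{t_1}\oplus K\partial_{t_2}$, the connection induces a $K$-linear map
\[\kappa_a(\partial)\colon\Fil H_a\to H_a/\Fil H_a\,.\]
The corresponding map for $H_a^\vee$ is minus the transpose. By universality and~\eqref{eq: tangent}, the linear forms $\kappa_1$ and $\kappa_{-1}$ are independent at the closed point, hence over $K$.

Fix $a=\pm1$ and a generator $x$ of $\Fil H_a^\vee$. Choose $\partial$ with $\kappa_a(\partial)=0$ and $\kappa_{-a}(\partial)\neq0$. Then $\nabla_\partial x\in\Fil H_a^\vee$, so both $\mu^*x$ and $\nabla_\partial(\mu^*x)$ lie in $\Fil H_{-a}$. This forces $\mu^*x=0$. Next choose $\partial'$ with $\kappa_a(\partial')\neq0$. Then $x$ and $\nabla_{\partial'}x$ form a basis of $H_a^\vee$, and
\[\mu^*(\nabla_{\partial'}x)=\nabla_{\partial'}(\mu^*x)=0\,.\]
Thus $\mu^*$ vanishes on both summands, a contradiction.
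\end{proof}

\section{Flat 3-folds}\label{sec: flat}

We now prove Theorem~\ref{thm: classification}, so $p\geq7$.

\subsection{Holonomy}
A connected \'etale cover of an abelian variety is an abelian variety. Passing to a Galois closure and dividing by the subgroup of translations gives the presentation $X=Y/G$ used in the theorem. Since $G$ contains no non-trivial translation, the map $g\mapsto g_0$ to linear parts is injective.

\begin{lemma}\label{lem: tame}
The order of $G$ is prime to $p$, and $G$ embeds in $\SL(\Lie Y)$.
\end{lemma}

\begin{proof}
Let $g\in G$ have prime order $\ell$. As $g$ has no fixed point, $g_0-1$ is not surjective, so its kernel has positive dimension. The characteristic polynomial of $g_0$ has degree six and is divisible by $(x-1)^2\,\Phi_\ell(x)$. Hence $\ell\leq5$ and $p\nmid|G|$. The action on $\Lie Y$ is then faithful, and it has determinant one because $\omega_X$ is trivial.
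\end{proof}

\begin{lemma}\label{lem: structure}
Assume that $G\neq1$ and $H^1(X,\CO_X)\neq0$. Then $G$ is cyclic. Moreover, there are an abelian surface $B\subset Y$ and an elliptic curve $C\subset Y$ such that
\begin{enumerate}
\item $B\times C\to Y$ is an isogeny of degree prime to $p$,
\item the linear parts act trivially on $C$, and act faithfully on $B$ preserving the $2$-form.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $N=|G|$ and $e=\sum_{g}g_0\in\End(Y)$, so that $e^2=Ne$. Let $C$ be the image of $e$ and let $B$ be the image of $N-e$. Both are stable under the linear parts, which act trivially on $C$ and on $Y/B$. The map $B\times C\to Y$ is surjective and its kernel is killed by $N$. It is therefore an isogeny of degree prime to $p$, and
\[\dim C=\dim H^1(Y,\CO_Y)^G>0\,.\]
By Lemma~\ref{lem: tame}, the non-trivial group $G$ embeds in $\SL(\Lie B)$. Hence $\dim B=2$ and $\dim C=1$.

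The full action of $G$ induces an action by translations on $Y/B$. Suppose that $g\neq1$ acts trivially there. Then $g$ preserves $B$. A non-trivial semisimple element of $\SL_2(k)$ has no eigenvalue $1$, so $g_0-1$ is an isogeny of $B$ and $g$ has a fixed point. This is impossible. Thus $G$ embeds in $(Y/B)(k)$ and is abelian. An abelian subgroup of $\SL_2(k)$ of order prime to $p$ is diagonalizable, hence cyclic.
\end{proof}

\subsection{Classification (proof of Theorem~\ref{thm: classification})}
If $G=1$, then $X$ is an abelian variety and lifts by (c).

Suppose that $H^1(X,\CO_X)=0$. Lemmas~\ref{lem: linear} and~\ref{lem: affine} give a formal lift of $X$ over $W$. By Serre duality $H^2(X,\CO_X)=0$. An ample line bundle therefore extends to the formal lift, which is then projective. In this case $G$ is not cyclic. Indeed, the linear part of a generator would fix an abelian subvariety of positive dimension, and $H^1(Y,\CO_Y)^G$ would be non-zero.

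In the remaining case Lemma~\ref{lem: structure} applies. Let $m=|G|$ and apply Proposition~\ref{prop: surface} to the action of a generator on $B$.

If $m\in\{2,3,4,6\}$, Proposition~\ref{prop: lift surface} gives a projective equivariant lift $\CB$ of $B$. Choose any lift $\CC$ of $C$ over the same ring. The kernel of $B\times C\to Y$ has order prime to $p$, so it extends uniquely to a $G$-stable finite \'etale subgroup scheme of $\CB\times\CC$. The quotient is a projective lift of $Y$ together with the linear parts. By Lemma~\ref{lem: affine}, $X$ has a projective lift.

If $m\in\{5,8,10,12\}$, the eigenvalues of the generator on $H^1(Y,\CO_Y)$ are $1,\zeta^b,\zeta^{-b}$ for a unit $b\neq\pm1$. Thus
\[ e_1+e_{-1}=0\,,\qquad e_b+e_{-b}=2\,,\]
and $X$ does not lift by Proposition~\ref{prop: obstruction}. In this case $p\not\equiv\pm1\pmod m$, which excludes $p\equiv\pm1,\pm49\pmod{120}$.\qed

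\section{Regular examples}\label{sec: regular}

\subsection{Dimension five (proof of Theorem~\ref{thm: regular} (i))}
Let $(A,g)$ be given by Proposition~\ref{prop: existence} with $m=5$. The group $G=\BZ/5$ acts on the Fermat quintic $Q\subset\BP^4$ by $x_i\mapsto\zeta^ix_i$. The fixed points in $\BP^4$ are the coordinate points, so the action on $Q$ is free. It has determinant one and preserves the equation, so it preserves the $3$-form. The quotient
\[ X=(A\times Q)/G\]
is a $K$-trivial 5-fold with $H^1(X,\CO_X)=H^1(A,\CO_A)^G=0$. Its cover has $b_1=4$ and $H^1(\CO)=H^1(A,\CO_A)$. By Proposition~\ref{prop: obstruction}, $X$ does not lift.\qed

\subsection{K3 surfaces}
For the rest of the section, $G$ is the simple group $\PSL_3(\BF_4)$, of order $2^6\cdot3^2\cdot5\cdot7$, and $p\geq11$ is inert in $\BQ(\sqrt{21})$. Let $S$ be the supersingular K3 surface of Artin invariant one. We use two results.
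\begin{enumerate}[label=(\alph*),start=4]
\item The lattice $\NS(S)$ is the unique even lattice of signature $(1,21)$ with discriminant group $(\BZ/p)^2$~\cite{RS81}.
\item An isometry of $\NS(S)$ which fixes an ample class and acts trivially on the discriminant group comes from a unique automorphism of $S$. This is a case of the crystalline Torelli theorem~\cite{Og83}.
\end{enumerate}
We refer to~\cite{Ni79} for discriminant forms and gluing.

\begin{proposition}\label{prop: K3}
There is an action of $G$ on $S$ such that $H^2(S,\BQ_\ell)^G$ has dimension two.
\end{proposition}

\begin{proof}
Let $\Lambda$ be the positive definite Niemeier lattice with root system $A_1^{24}$~\cite{CS99}. It is generated by orthogonal vectors $r_1,\dots,r_{24}$ of square $2$, and by the half-sums $\frac12\sum_{i\in I}r_i$ with $I$ in the binary Golay code. The group $G$ is the pointwise stabilizer of $\{1,2,3\}$ in $M_{24}$, and it is transitive on the other $21$ indices.

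Golay words have weight $0,8,12,16$, or $24$, so only the empty and the full word are invariant. With $s=\sum_{i>3}r_i$, the lattice $\Lambda^G$ is generated by
\[ r_1\,,\quad r_2\,,\quad r_3\,,\quad s\,,\quad\tfrac12(r_1+r_2+r_3+s)\,,\]
and has determinant $84$. Its discriminant group is generated by the three classes $\frac12(r_i+r_j)$, $i<j\leq3$, of square $1$, and by $s/21$, of square $2/21$. The discriminant form is thus
\[ v\oplus\langle2/21\rangle\,,\]
where $v$ is the form on $(\BZ/2)^2$ with value $1\in\BQ/2\BZ$ on all non-zero elements.

Let $N$ be the orthogonal complement of $\Lambda^G$, with the sign of the form reversed. It is negative definite of rank $20$ and has this same discriminant form, on which $G$ acts trivially. It contains no vector of square $-2$, since no $r_i$ is orthogonal to $\Lambda^G$.

By quadratic reciprocity, $p$ is a square modulo exactly one of $3$ and $7$. The same is true of $2$, while $-1$ is a square modulo neither. So there is a choice of sign for which $c=\pm2p$ is a square modulo $21$. Let $T$ be the lattice with basis $u,w$ and Gram matrix
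\[ c\begin{pmatrix}2&1\\1&-10\end{pmatrix}.\]
It has signature $(1,1)$ and determinant $-84p^2$. The vectors $u/2$, $w/2$, $(u+w)/2$ have odd square, and $(u-2w)/21\in T^\vee$ has square $-2c/21$. Hence the prime-to-$p$ part of the discriminant form of $T$ is $v\oplus\langle-2/21\rangle$. The $p$-part of the discriminant group is $(\BZ/p)^2$.

Since $v=-v$, we can glue $N$ and $T$ along the prime-to-$p$ parts. The result is an even lattice $L$ of signature $(1,21)$ with discriminant group $(\BZ/p)^2$, in which $N=T^\perp$. The action of $G$ on $N$ extends to $L$, trivially on $T$ and on the discriminant group. The invariant sublattice is $T$.

No vector of square $-2$ in $L$ is orthogonal to all of $T$, and the walls of these vectors are locally finite in the positive cone. So there is $h\in T$ with $h^2>0$ which lies on no wall. By (d), and after composing with reflections and $\pm1$, there is an isometry $L\cong\NS(S)$ which takes $h$ to an ample class. By (e), $G$ acts on $S$. The claim follows since $\NS(S)$ has rank $22=b_2(S)$.
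\end{proof}

\subsection{Free actions}
\begin{lemma}\label{lem: free}
There is a simply connected $K$-trivial variety $Z$ with a free action of $G$, such that $H^1(Z,\CO_Z)=0$ and $\dim Z$ does not depend on $p$.
\end{lemma}

\begin{proof}
Let $C\subset G$ be a subgroup of prime order $\ell$, so $\ell\neq p$. Choose distinct $a_1,\dots,a_{3\ell}\in k^\times$ and define $Z_C\subset\BP^{3\ell-1}$ by
\[\sum_{i=1}^{3\ell}a_i^j\,x_i^\ell=0\,,\qquad j=0,1,2\,.\]
By the Vandermonde determinant, every point of $Z_C$ has at least four non-zero coordinates, and the Jacobian matrix has rank three. So $Z_C$ is a smooth $K$-trivial complete intersection of dimension $3\ell-4\geq2$. In particular it is simply connected and $H^1(Z_C,\CO)=0$.

Let a generator of $C$ act by $x_i\mapsto\xi^ix_i$, where $\xi$ is a primitive $\ell$-th root of unity. A fixed point in projective space has at most three non-zero coordinates, so $C$ acts freely on $Z_C$. The variety of $C$-equivariant maps $G\to Z_C$ is a product of $[G:C]$ copies of $Z_C$. It carries an action of $G$ for which evaluation at $1$ is $C$-equivariant, so $C$ acts freely on it. Take for $Z$ the product of these varieties over all $C$.
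\end{proof}

\subsection{Finite fundamental group (proof of Theorem~\ref{thm: regular} (ii))}
Put $Y=S\times Z$ and $X=Y/G$. The action is free and $Y$ is simply connected, so $\pi_1(X)=G$. Since $G$ has no non-trivial character, it preserves the top form of $Y$, and $X$ is $K$-trivial.

Suppose that $X$ lifts over $R$, and extend $k$ to the residue field. Then $Y$ lifts to a smooth proper $\CY$ with an action of $G$. Let $Y_j$ be its reduction modulo the $j$-th power of the maximal ideal. Each of the two projections $f$ of $Y$ satisfies
\[ f_*\CO_Y=\CO\,,\qquad R^1f_*\CO_Y=0\,.\]
By induction on $j$, the sheaf $f_*\CO_{Y_j}$ is a flat deformation of the structure sheaf of the target, see also~\cite{CvS09}. We obtain formal lifts $\CS$ and $\CZ$ of $S$ and $Z$, on which $G$ acts by functoriality. The induced map
\[\widehat\CY\to\CS\times\CZ\]
from the formal completion is an isomorphism, since both sides are flat and it is an isomorphism on special fibers.

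A section of $\CZ$ exhibits $\CS$ as a closed formal subscheme of $\widehat\CY$. By Grothendieck's existence theorem, $\CS$ comes from a smooth proper $R$-scheme, and so does the action of $G$. The geometric generic fiber is a projective K3 surface in characteristic zero. On it, $G$ acts trivially on the lines $H^{2,0}$ and $H^{0,2}$ and fixes an ample class. The invariant part of $H^2$ thus has dimension at least three. By smooth proper base change this contradicts Proposition~\ref{prop: K3}.\qed

\end{document}
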